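\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Spectral gaps and phase transitions in dynamical models for the two-parameter Poisson-Dirichlet distribution and the Pitman-Yor process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Feng and Sun introduced labelled and unlabelled bilinear forms, indexed by $\ga\ge0$, for the Pitman-Yor process with parameters $(\alpha,\theta)$, and constructed the corresponding diffusions for $\ga=\alpha$ and $\ga\ge1$. We show that both diffusions exist and are ergodic for every $\ga\ge0$, and we find three sharp thresholds. The generator is defined on cylinder functions if and only if $\ga>\alpha/2$. There is a spectral gap if and only if $\ga\le1$; it is then at least $\frac18\min\{\alpha,\alpha+\theta\}^2$, with equality at $\ga=1$. The unlabelled model satisfies a log-Sobolev inequality, and has a bounded transition density, if and only if $\ga<1-\alpha$. In particular, both models with $\ga=\alpha$ converge exponentially fast in $L^2$, and their behaviour changes at $\alpha=\frac12$.
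\end{abstract}

\section{Introduction}

Fix $0<\alpha<1$ and $\theta>-\alpha$. From a stick of length one, remove successively the fractions $U_1,U_2,\dots$ of what remains, where the $U_n$ are independent and $U_n$ is Beta$(1-\alpha,\theta+n\alpha)$. The lengths of the pieces, ranked as $\rho_1\ge\rho_2\ge\cdots$, have the {\it two-parameter Poisson-Dirichlet distribution} PD$(\alpha,\theta)$. Let $\nu_0$ be a diffuse probability measure on a Polish space $S$, and attach to the pieces independent labels $\xi_i$ with law $\nu_0$. The law $\Pi$ of $\mu=\sum_i\rho_i\delta_{\xi_i}$ is the {\it Pitman-Yor process}. The limit $L=\lim_i i\rho_i^\alpha$ exists almost surely and is a multiple of the {\it $\alpha$-diversity} \cite{PY}.

Petrov \cite{P} constructed an unlabelled diffusion with reversible measure PD$(\alpha,\theta)$, extending the model of Ethier and Kurtz \cite{EK}. Its spectrum and transition density are explicit, and Feng, Sun, Wang and Xu \cite{FSWX} used the density to prove a log-Sobolev inequality. Labelled versions were studied through Dirichlet forms in \cite{FS0,FS1} and constructed pathwise in \cite{FRSW,FPRW}. Stannat \cite{St} showed that, for the one-parameter Fleming-Viot process, the log-Sobolev inequality fails when there are infinitely many types; see \cite{Z} for a two-parameter result of this kind.

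Recently Feng and Sun \cite{FS} considered the diffusion matrices
\[
a^{(\ga)}_{ij}(\rho)=\sum_k\rho_k^{1+\ga}(\delta_{ki}-\rho_i)(\delta_{kj}-\rho_j),\qquad \ga\ge0,
\]
and their labelled analogues. Petrov's diffusion is the case $\ga=0$. Their main results, Theorems 2.1 and 3.1 of \cite{FS}, give the two diffusions and their generators for $\ga=\alpha$, and their Section 5 does the same for $\ga\ge1$. They prove ergodicity, without a rate, for the unlabelled model with $\ga\in\{\alpha,1\}$. Ergodicity of the labelled model is not treated there.

In this paper, we study the whole family and prove the following.
\begin{itemize}
\item For every $\ga\ge0$ both forms are closable and both diffusions are ergodic. An explicit generator acts on the cylinder functions exactly when $\ga>\alpha/2$ (Theorem \ref{T1}).
\item Both models have a spectral gap exactly when $\ga\le1$. The gap is then at least $\frac18\min\{\alpha,\alpha+\theta\}^2$. Equality holds for $\ga=1$, and for all $\ga\in[1-\alpha,1]$ if $\theta\le0$ (Theorem \ref{T2}).
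\item The unlabelled model has a log-Sobolev inequality, a bounded transition density and a discrete spectrum exactly when $\ga<1-\alpha$. This is also the range in which $\log L$ lies outside the domain of the form (Theorem \ref{T3}).
\end{itemize}
For the principal case $\ga=\alpha$ of \cite{FS}, this gives an explicit exponential rate for both models. If $\alpha<\frac12$, the unlabelled transition density converges uniformly, and the formula for the generator does not determine the labelled process (Proposition \ref{Pnon}). If $\alpha\ge\frac12$ and $\theta\le0$, the gap is exactly $(\alpha+\theta)^2/8$. We do not find the value of the gap in the remaining cases with $\ga<1$, and we do not decide whether the generator determines the process when $\ga\ge1-\alpha$.

In place of the moment computations of \cite{FS}, we differentiate with respect to one atom at a time in a Poisson representation. Such representations were used for forms on discrete measures in \cite{CKL}, and closability through one dimensional sections is classical \cite{AR}. For the gap we use the Brascamp-Lieb inequality after a change of variables, in the manner of \cite{K,KM}, and the coercivity identity for birth-and-death dynamics of \cite{KL,BCDP,KKO}. The log-Sobolev inequality is proved without any formula for the transition density.

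Section 2 contains the construction and Section 3 the spectral gap. Section 4 deals with the log-Sobolev inequality and its consequences. Our terminology for Dirichlet forms follows \cite{FOT,MR}.

\section{The infinite dimensional models}

In this section, we construct the labelled and unlabelled models together. Let $\cP_1(S)$ be the space of probability measures on $S$ with the weak topology. Let $\overline\nabla_\infty$ be the compact set of non-increasing non-negative sequences with sum at most one. For $\mu\in\cP_1(S)$, write $\Phi(\mu)=\rho\in\overline\nabla_\infty$ for the ranked masses of its atoms and $\xi_i$ for their locations. We identify a function $u$ of $\rho$ with $u\circ\Phi$. Put $H_r=\sum_i\rho_i^r$, let $\cP$ be the algebra generated by $1,H_2,H_3,\dots$, and let $\cF$ consist of the functions
\[
F(\mu)=f(\langle\phi_1,\mu\rangle,\dots,\langle\phi_n,\mu\rangle),\qquad f\in C^\infty(\mathbb R^n),\ \phi_k\in B_b(S).
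\]

Multiply the $i$-th atom of $\mu$ by $e^t$ and renormalize. We denote the derivative at $t=0$ by $D_i$. Thus $D_i\rho_j=\rho_j(\delta_{ij}-\rho_i)$ and, with $\bar\phi=\phi-\langle\phi,\mu\rangle$,
\[
D_iF=\rho_i\sum_k\partial_kf\,\bar\phi_k(\xi_i)\quad(F\in\cF),\qquad
D_iu=\rho_i\Big(\partial_iu-\sum_j\rho_j\partial_ju\Big)\quad(u\in\cP).
\]
Set $\Gamma_\ga(F,G)=\sum_i\rho_i^{\ga-1}D_iF\,D_iG$ and $\Gamma_\ga(F)=\Gamma_\ga(F,F)$. The forms of \cite{FS} are
\[
\cE^\ga(F,G)=\frac12\int\Gamma_\ga(F,G)\,d\Pi\ \text{ on }\cF,\qquad
\cA^\ga(u,v)=\frac12\int\Gamma_\ga(u,v)\,d{\rm PD}(\alpha,\theta)\ \text{ on }\cP .
\]
We abbreviate $\cE^\ga(F,F)$ to $\cE^\ga(F)$, and similarly for $\cA^\ga$.

\begin{thm}\label{T1} Let $\ga\ge0$.

\noindent{\rm(i)} Both forms are closable. The closures are local Dirichlet forms, $\cE^\ga$ quasi-regular and $\cA^\ga$ regular. One has $u\in D(\cA^\ga)$ if and only if $u\circ\Phi\in D(\cE^\ga)$, and then the energies agree. Their semigroups $\hat P_t$ and $P_t$ satisfy $\hat P_t(u\circ\Phi)=(P_tu)\circ\Phi$.

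\noindent{\rm(ii)} Each form is associated with a conservative reversible diffusion. From quasi-every starting point, almost surely, the masses sum to one at all times, and the labelled process is continuous in variation norm and never charges a given $\nu_0$-null set.

\noindent{\rm(iii)} Both forms are irreducible and recurrent. The time average of an integrable Borel function converges almost surely to its equilibrium mean, from quasi-every starting point.

\noindent{\rm(iv)} If $\ga>\alpha/2$, then for $\phi\in B_b(S)$ the limit
\begin{equation}\label{R}
R_\ga(\phi)=\lim_{\ep\downarrow0}\Big\{(\ga-\alpha)\sum_{\rho_i>\ep}\rho_i^\ga\phi(\xi_i)+\alpha\ep^{\ga-\alpha}L\,\nu_0(\phi)\Big\}
\end{equation}
exists almost surely and lies in $L^2(\Pi)$. The generators are defined on $\cF$ and $\cP$ respectively, and there they equal
\begin{align*}
\mathcal L^\ga F&=\frac12\sum_{k,l}\partial_k\partial_lf\sum_i\rho_i^{1+\ga}\bar\phi_k(\xi_i)\bar\phi_l(\xi_i)\\
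&\quad+\frac12\sum_k\partial_kf\Big\{R_\ga(\bar\phi_k)-(\theta+\ga+1)\sum_i\rho_i^{1+\ga}\bar\phi_k(\xi_i)\Big\},\\
\mathcal G^\ga u&=\frac12\sum_{i,j}a_{ij}^{(\ga)}\partial_i\partial_ju\\
&\quad+\frac12\sum_i\rho_i\Big\{(\ga-\alpha)\rho_i^{\ga-1}-R_\ga(1)-(\theta+\ga+1)(\rho_i^\ga-H_{1+\ga})\Big\}\partial_iu,
\end{align*}
where $R_\ga(\bar\phi)=R_\ga(\phi)-\langle\phi,\mu\rangle R_\ga(1)$. If $\ga\le\alpha/2$, then $\langle\phi,\mu\rangle$ is in the domain of the generator only when $\phi$ is $\nu_0$-a.e.\ constant.
\end{thm}

Since $R_\alpha(\phi)=\alpha L\nu_0(\phi)$, and $R_\ga(\phi)=(\ga-\alpha)\sum_i\rho_i^\ga\phi(\xi_i)$ for $\ga>\alpha$, these formulas contain those of \cite{FS}.

\subsection{The Poisson representation}

Let $\bP$ be the law of the Poisson process $\eta=\sum_i\delta_{(x_i,\xi_i)}$ on $(0,\infty)\times S$ with intensity $m(dx,ds)=\alpha x^{-1-\alpha}dx\,\nu_0(ds)$. In decreasing order, $x_i=\tau_i^{-1/\alpha}$, where the $\tau_i$ are the arrival times of a unit rate Poisson process. The sum $T=\sum_ix_i$ is positive $\alpha$-stable, so $\E_\bP T^r<\infty$ if and only if $r<\alpha$. Put $\rho_i=x_i/T$ and $\mu=\sum_i\rho_i\delta_{\xi_i}$. Then $L=T^{-\alpha}$ almost surely, and by \cite[Proposition 14]{PY}, $\mu$ has law $\Pi$ under the probability measure
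\[
d\bQ=cT^{-\theta}d\bP .
\]
This density is in $L^q(\bP)$ for some $q>1$. We write $\E$, $\Var$ and $\Ent$ for expectation, variance and entropy under $\bQ$, and regard functions of $\mu$ as functions of $\eta$. The letter $C$ denotes constants that may change from line to line.

The Mecke formula \cite[Theorem 4.1]{LP} gives, for $h\ge0$,
\begin{equation}\label{Mecke}
\E\sum_ih(\eta,x_i,\xi_i)=c\,\E_\bP\int(T+x)^{-\theta}h(\eta+\delta_{(x,s)},x,s)\,m(dx,ds).
\end{equation}
Call $x\mapsto\eta+\delta_{(x,s)}$ a {\it line}; ``almost every line'' refers to $\bP(d\eta)\nu_0(ds)$. On a line, the derivative $D_i$ at the added atom is $x\partial_x$.

\begin{lem}\label{Lclose}
The form $(\cE^\ga,\cF)$ is closable. Each $F\in D(\cE^\ga)$ is in $H^1_{\rm loc}(0,\infty)$ on almost every line, and $\cE^\ga(F)=\frac12\E\,\Gamma_\ga(F)$, where $D_iF$ is given by the weak derivative $x\partial_xF$.
\end{lem}

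\pf Let $F_n\in\cF$ be Cauchy for $\cE^\ga$ and converge to $F$ in $L^2$. There is a measurable family $(V_i)$ such that
\[
\E\sum_i\big\{\rho_i(F_n-F)^2+\rho_i^{\ga-1}(D_iF_n-V_i)^2\big\}\to0 .
\]
Apply (\ref{Mecke}). The resulting weights are positive and continuous in $x$. So, along a subsequence and on almost every line, $F_n\to F$ and $x\partial_xF_n\to V$ in $L^2_{\rm loc}$. Hence $V$ is the weak derivative $x\partial_xF$. In particular, $V=0$ if $F=0$.\done

The chain rule therefore holds on $D(\cE^\ga)$, and the closure is a local Dirichlet form. For $\ga\le\ga'$ we have $D(\cE^\ga)\subset D(\cE^{\ga'})$ and $\cE^{\ga'}\le\cE^\ga$. We shall often use the following standard fact \cite[Lemma I.2.12 and Proposition III.3.5]{MR}.

\medskip
\noindent(C) {\it An $L^2$ limit of functions of bounded energy belongs to the domain. If the functions are quasi-continuous and converge everywhere, the limit is quasi-continuous.}
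\medskip

The next lemma adapts arguments from \cite{ORS,Sch}.

\begin{lem}\label{Ldom}
Let $\phi\in B_b(S)$ and $f\in C^1[0,1]$ with $f(0)=0$. The functions $\langle\phi,\mu\rangle$, $\sum_if(\rho_i)\phi(\xi_i)$ and $\rho_n$ belong to $D(\cE^\ga)$ and are quasi-continuous.
\end{lem}

\pf All the approximations below are uniformly bounded and satisfy $|D_iF|\le C\rho_i$, so (C) applies to them. The first function is continuous when $\phi$ is, and a monotone class argument covers all $\phi$.

Choose refining finite Borel partitions $(B^k_j)_j$ of $S$ that separate points. For $n\ge2$ and every $\mu$,
\[
\sum_j\mu(B^k_j)^{n-1}\langle\phi1_{B^k_j},\mu\rangle\to\sum_i\rho_i^n\phi(\xi_i)\qquad(k\to\infty).
\]
Now approximate $f'$ boundedly and pointwise on $(0,1]$ by polynomials vanishing at $0$. This gives the second function, and it works also for $f(x)=(x-t)_+$ with $t>0$. Finally,
\[
\rho_1+\dots+\rho_n=\inf\Big\{nt+\sum_i(\rho_i-t)_+:\ t>0\text{ rational}\Big\},
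\]
and the infimum is a limit of finite minima.\done

\begin{lem}\label{L01}
A bounded measurable function $G(\eta)$ that is a.e.\ constant on almost every line is almost surely constant.
\end{lem}

\pf Write $G(\eta+\delta_{(x,s)})=\psi(\eta,s)$. Let $H$ be bounded and depend only on the points with $x>\delta$. For Borel $B\subset S$ and $\ep<\delta$, the Mecke formula gives
\[
\E_\bP\Big[GH\,\frac{\eta((\ep,\delta]\times B)}{\ep^{-\alpha}-\delta^{-\alpha}}\Big]=\int_B\E_\bP[\psi(\eta,s)H]\,\nu_0(ds).
\]
The fraction tends to $\nu_0(B)$ in $L^2(\bP)$ as $\ep\downarrow0$. Since $H$, $\delta$ and $B$ are arbitrary, $\psi(\eta,s)=G(\eta)$ a.e. So adding a point does not change $G$. The Poincar\'e inequality for Poisson functionals, $\Var_\bP(G)\le\E_\bP\int(G(\eta+\delta_y)-G(\eta))^2m(dy)$ \cite[Theorem 18.7]{LP}, completes the proof.\done

\subsection{Proof of Theorem \ref{T1}}

(i) Take compact sets $K_n\subset S$ with $\nu_0(K_n^c)\le2^{-n}$. Since $\Gamma_\ga(\mu(B))\le\mu(B)$, the open set $O_n=\{\mu:\mu(K_n^c)>1/n\}$ has capacity at most $2n^22^{-n}$. By Prokhorov's theorem, the complements of $\bigcup_{n\ge k}O_n$ are compact, so they form a compact nest. The elements of $\cF$ are quasi-continuous, and countably many of them separate points. Thus $\cE^\ga$ is quasi-regular.

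By Lemma \ref{Ldom}, $\cP\subset D(\cE^\ga)$, and by Lemma \ref{Lclose} the two forms agree on $\cP$. So $\cA^\ga$ is closable and its closure is a restriction of $\cE^\ga$. It is a local Dirichlet form by the chain rule and polynomial approximation. It is regular because $\cP$ is dense in $C(\overline\nabla_\infty)$ and PD$(\alpha,\theta)$ has full support.

Let $G$ be a polynomial in functions $\langle\phi,\mu\rangle$; such $G$ are dense in $D(\cE^\ga)$. Averaging over the labels gives $G^*=\E[G\,|\,\rho]\in\cP$ and $D_iG^*=\E[D_iG\,|\,\rho]$. Hence
\[
\cA^\ga(G^*)\le\cE^\ga(G),\qquad\cE^\ga(u\circ\Phi,G)=\cA^\ga(u,G^*)\quad(u\in\cP).
\]
Both relations extend to $G\in D(\cE^\ga)$ and $u\in D(\cA^\ga)$. The first gives the assertion about domains. The second shows that composition with $\Phi$ intertwines the resolvents, and so the semigroups.

\medskip
\noindent(ii) The diffusions exist by \cite[Theorems IV.3.5 and V.1.11]{MR}, and they are conservative because constants have zero energy. The function $\sum_i\rho_i$ is quasi-continuous by Lemma \ref{Ldom} and equals one a.e., hence quasi-everywhere. The same argument applies to $\cA^\ga$, starting from the continuous functions $H_n$. Likewise $\mu(A)=0$ quasi-everywhere if $\nu_0(A)=0$.

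Let $X$ be the labelled process. Almost surely, $X_t(B)$ and $\sum_{s\in B}X_t(\{s\})^2$ are continuous in $t$ for all the sets $B=B^k_j$. Let $s$ be an atom of $X_{t_0}$ with mass $a$, and let $0<\delta<a/3$. For a small cell $B\ni s$ and all $t$ in an interval around $t_0$, we have $X_t(B)<a+\delta$, and the largest atom of $X_t$ in $B$ has mass greater than $a-\delta$. For any smaller cell $B'\ni s$, the continuous function $X_t(B')$ then avoids $[2\delta,a-\delta]$ on this interval, so it stays above $a-\delta$. Shrinking $B'$ gives $X_t(\{s\})\ge a-\delta$. Since $X_{t_0}$ is purely atomic, continuity in variation follows by dominated convergence.

\medskip
\noindent(iii) If $\cE^\ga(F)=0$, then the truncations of $F$ are constant on almost every line, so $F$ is constant by Lemma \ref{L01}. The same follows for $\cA^\ga$. This gives irreducibility and recurrence, and the last assertion is the ergodic theorem \cite[Theorem 4.7.3]{FOT}.

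\medskip
\noindent(iv) Let $\ga>\alpha/2$ and put
\[
R^\ep(\phi)=(\ga-\alpha)\sum_{x_i>\ep}\rho_i^\ga\phi(\xi_i)+\alpha\ep^{\ga-\alpha}T^{-\ga}\nu_0(\phi).
\]
This is the expression in (\ref{R}) with $\ep/T$ in place of $\ep$. For $\ep<1$,
\[
R^\ep(\phi)=R^1(\phi)+(\ga-\alpha)T^{-\ga}\int_{\{\ep<x\le1\}}x^\ga\phi(s)\,(\eta-m)(dx,ds).
\]
The integral is a martingale as $\ep$ decreases. It has bounded jumps, and $\int_0^1x^{2\ga-1-\alpha}dx<\infty$. So it converges almost surely and in every $L^r(\bP)$. Since $T^{-1}$ and $R^1(\phi)$ have all moments under $\bP$, we obtain $R^\ep(\phi)\to R_\ga(\phi)$ almost surely and in $L^2(\bQ)$.

Let $F,G\in\cF$. Put $h=\sum_k\partial_kf\,\bar\phi_k$ and $v_i=\rho_i^{\ga-1}D_iF=\rho_i^\ga h(\xi_i)$. Differentiation gives
\begin{align*}
b_i&:=D_iv_i-(\alpha+\theta\rho_i)v_i\\
&\ =\rho_i^{1+\ga}\sum_{k,l}\partial_k\partial_lf\,\bar\phi_k(\xi_i)\bar\phi_l(\xi_i)+\big\{(\ga-\alpha)\rho_i^\ga-(\theta+\ga+1)\rho_i^{1+\ga}\big\}h(\xi_i).
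\end{align*}
On a line, the weight in (\ref{Mecke}) is $\alpha x^{-\alpha}(T+x)^{-\theta}$ with respect to $dx/x$. It vanishes at infinity, and its logarithmic derivative in $\log x$ is $-\alpha-\theta x/(T+x)$. Integration by parts on $(\ep,\infty)$ yields
\begin{align*}
\E\sum_{x_i>\ep}v_iD_iG&=-\E\Big[G\sum_{x_i>\ep}b_i\Big]\\
&\quad-c\alpha\ep^{\ga-\alpha}\,\E_\bP\int_S(T+\ep)^{-\theta-\ga}\,(Gh(s))(\eta+\delta_{(\ep,s)})\,\nu_0(ds).
\end{align*}
Deleting the added atom changes the last integrand by at most $C\ep T^{-\theta-\ga-1}$. The boundary term is therefore
\[
-\alpha\ep^{\ga-\alpha}\E[T^{-\ga}G\,\nu_0(h)]+O(\ep^{1+\ga-\alpha}).
\]
It combines with the terms $(\ga-\alpha)\rho_i^\ga h(\xi_i)$ to give $-\E[GR^\ep(h)]$. Letting $\ep\downarrow0$, we get
\begin{equation}\label{ibp}
\cE^\ga(F,G)=-\E[G\,\mathcal L^\ga F].
\end{equation}
For $u\in\cP$, repeat the computation with $\partial_iu-\sum_j\rho_j\partial_ju$ in place of $h(\xi_i)$. Since $\partial_iu=O(\rho_i)$, only the second term contributes at the boundary. The result is $\mathcal G^\ga u$.

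Now let $\ga\le\alpha/2$. We may assume that $\nu_0(\phi)=0$ and $\nu_0(\phi^2)=1$. Take $F=\langle\phi,\mu\rangle$ and $G=\sum_i\chi(\rho_i)\phi(\xi_i)$ with $\chi\in C_c^\infty(0,\frac12)$. A size-biased pick from $\rho$ has the Beta$(1-\alpha,\theta+\alpha)$ density $b$, and the remaining masses, renormalized, are independent of it. Averaging over the labels gives $\E G^2=\int\chi^2b(x)x^{-1}dx$ and
\[
2\cE^\ga(F,G)=\E\sum_j\rho_j\chi'(\rho_j)\Big\{\rho_j^\ga(1-\rho_j)^2+\rho_j\sum_{i\ne j}\rho_i^{1+\ga}\Big\}=\int\chi'J\,dx,
\]
where $J(x)=\{x^\ga(1-x)^2+c_1x(1-x)^{1+\ga}\}b(x)$ for a constant $c_1$. If $F$ were in the domain of the generator, then $|\cE^\ga(F,G)|\le C\|G\|_2$ for all $\chi$, and so $\int_0^{1/2}J'(x)^2x\,b(x)^{-1}dx<\infty$. But the integrand is asymptotic at $0$ to a positive multiple of $x^{2\ga-\alpha-1}$, which is not integrable.\done

\section{The spectral gap}

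In this section, we find the range of exponential convergence. The spectral gap $\lambda(\cE^\ga)$ is the largest $\lambda$ such that $\lambda\Var(F)\le\cE^\ga(F)$ on $D(\cE^\ga)$. Equivalently, $\Var(\hat P_tF)\le e^{-2\lambda t}\Var(F)$ for all $F\in L^2$ and $t>0$. Define $\lambda(\cA^\ga)$ in the same way, so that $\lambda(\cE^\ga)\le\lambda(\cA^\ga)$, and put
\[
\lambda_*=\tfrac18\min\{\alpha,\alpha+\theta\}^2 .
\]

\begin{thm}\label{T2}
{\rm(i)} If $0\le\ga\le1$, then $\lambda(\cA^\ga)\ge\lambda(\cE^\ga)\ge\lambda_*$.

\noindent{\rm(ii)} Both gaps equal $\lambda_*$ if $\ga=1$, and also if $\theta\le0$ and $1-\alpha\le\ga\le1$.

\noindent{\rm(iii)} If $\ga>1$, both gaps vanish. In fact, $\sup\{\Var(P_tu):|u|\le1\}=1$ for every $t>0$.
\end{thm}

\subsection{The Poincar\'e inequality}

\begin{pro}\label{Ppoin}
For every $F\in\cF$,
\[
\Var(F)\le\frac{4}{\min\{\alpha,\alpha+\theta\}^2}\,\E\sum_i(D_iF)^2 .
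\]
\end{pro}

\pf (i) Assume that $\theta\ge0$. Let $\mathcal H_\ep$ be generated by the points of $\eta$ with $x\le\ep$ and by the unordered collection of labels of the other points. Condition on $\mathcal H_\ep$. Let $t$ be the total mass of the small points, list the $n$ other labels in some order, and let $y_1,\dots,y_n$ be the values of $x^{-\alpha/2}$ attached to them. The vector $y$ has density proportional to $e^{-W}$ on the cube $(0,\ep^{-\alpha/2})^n$, where
\[
W(y)=-\sum_{j}\log y_j+\theta\log\Big(t+\sum_jy_j^{-2/\alpha}\Big).
\]
A sum of log-convex functions is log-convex, so ${\rm Hess}\,W\ge{\rm diag}(y_j^{-2})$. The Brascamp-Lieb inequality on a convex domain \cite{BL,KM} bounds the variance of $F$ by the mean of $\langle({\rm Hess}\,W)^{-1}\nabla F,\nabla F\rangle$. Since $y\partial_y=-(2/\alpha)x\partial_x$, this gives
\[
\E\,\Var(F\,|\,\mathcal H_\ep)\le\frac4{\alpha^2}\,\E\sum_i(D_iF)^2 .
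\]
The $\sigma$-fields $\mathcal H_\ep$ decrease as $\ep\downarrow0$, so $\E[F\,|\,\mathcal H_\ep]$ converges in $L^2$ to some $G$. For each $\ep$, the function $G$ has an $\mathcal H_\ep$-measurable version. By (\ref{Mecke}) it is thus a.e.\ constant in $x>\ep$ on almost every line. By Lemma \ref{L01}, $G$ is constant, and the inequality follows.

\medskip
\noindent(ii) Assume that $p=-\theta\in(0,\alpha)$. Write $\nabla_yF=F(\eta+\delta_y)-F(\eta)$. We first prove
\begin{equation}\label{add}
\Var(F)\le c\,\E_\bP\int(T+x)^p\,(\nabla_{(x,s)}F)^2\,m(dx,ds).
\end{equation}
Condition on the points with $x\le\ep$, and let $t>0$ be their total mass. Let $\zeta$ be the finite configuration of the other points and $\E'$ its Poisson expectation. Integrals in $y,z$ below are with respect to $m$ restricted to $\{x>\ep\}$. For $M\in\mathbb N$ put
\[
w(\zeta)=\Big(t+\sum_{(x,s)\in\zeta}x\Big)^p1_{\{\#\zeta\le M\}},\qquad w_y=w(\zeta+\delta_y),\qquad w_{yz}=w(\zeta+\delta_y+\delta_z).
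\]
On $\{\#\zeta\le M\}$ define $A=A^+-A^-$ by
\[
A^+f=\int\frac{w_y}{w}\nabla_yf,\qquad A^-f=\sum_{y\in\zeta}\big(f(\zeta)-f(\zeta-\delta_y)\big).
\]
The jump rates are bounded because $p<\alpha$. So $A$ is a bounded symmetric operator for the inner product $(f,g)=\E'[wfg]$, and $(f,-Af)=\E'\int w_y(\nabla_yf)^2$. Its kernel consists of the constants. For bounded $f$, the Mecke formula gives
\begin{align*}
(A^+f,A^+f)&=\E'\iint\frac{w_yw_z}{w}\nabla_yf\,\nabla_zf,\\
(A^+f,A^-f)&=\E'\iint w_{yz}\nabla_yf\,(\nabla_zf+\nabla_y\nabla_zf),\\
(A^-f,A^-f)&=(f,-Af)+\E'\iint w_{yz}(\nabla_yf+\nabla_y\nabla_zf)(\nabla_zf+\nabla_y\nabla_zf).
\end{align*}
Symmetrizing in $y,z$, we obtain the coercivity identity (cf.\ \cite{KL,BCDP,KKO})
\[
(Af,Af)=(f,-Af)+\E'\iint\Big\{w_{yz}(\nabla_y\nabla_zf)^2+\Big(\frac{w_yw_z}{w}-w_{yz}\Big)\nabla_yf\,\nabla_zf\Big\}.
\]

The kernel $w_yw_z/w-w_{yz}$ is positive semidefinite. For $\#\zeta=M$ it vanishes, and for $\#\zeta=M-1$ it equals $w_yw_z/w$. Otherwise it equals
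\[
\frac{w_yw_z}{w}\big\{1-(1-r_yr_z)^p\big\},\qquad r_{(x,s)}=\frac{x}{w^{1/p}+x},
\]
and $1-(1-r)^p$ has non-negative Taylor coefficients because $0<p<1$. Hence $A^2\ge-A$, and the spectrum of $-A$ lies in $\{0\}\cup[1,\infty)$. Therefore
\[
\inf_{a\in\mathbb R}\E'[w(F-a)^2]\le\E'\int w_y(\nabla_yF)^2 .
\]
Let $M\to\infty$ and average over the small points. This bounds the mean conditional variance of $F$ by the right side of (\ref{add}). Now let $\ep\downarrow0$. By Kolmogorov's zero-one law and the equivalence of $\bP$ and $\bQ$, we obtain (\ref{add}).

Fix a line, and put $\psi(x)=\nabla_{(x,s)}F$ and $k(x)=(T+x)^px^{-\alpha}$. Then $-xk'\ge(\alpha+\theta)k$. Also, $\psi$ is bounded and is $O(x)$ at $0$, so $\psi^2k$ vanishes at both ends. Thus
\[
(\alpha+\theta)\int_0^\infty\psi^2k\,\frac{dx}x\le-\int_0^\infty\psi^2k'\,dx=2\int_0^\infty\psi\cdot x\psi'\,k\,\frac{dx}x .
\]
By the Cauchy-Schwarz inequality, $\int\psi^2k\,dx/x\le4(\alpha+\theta)^{-2}\int(x\psi')^2k\,dx/x$. Insert this in (\ref{add}) and use (\ref{Mecke}).\done

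\subsection{The energy of the diversity}

Put $Y=\log T=-\alpha^{-1}\log L$. This is a function of $\rho$, and it lies in $L^2$. Along lines, $D_iY=\rho_i$, so $\Gamma_\ga(Y)=H_{1+\ga}\le1$ for every $\ga$. Whether $Y$ belongs to the domain nevertheless depends on $\ga$.

\begin{pro}\label{Pdiv}
{\rm(i)} If $\ga\ge1-\alpha$, then $Y\in D(\cA^\ga)$.

\noindent{\rm(ii)} If $Y\in D(\cA^\ga)$, there are $u_n\in D(\cA^\ga)$ such that $\|u_n\|_2=1$, $u_n\to0$ almost surely, and $\cA^\ga(u_n)\le(\alpha+\theta)^2/8$.
\end{pro}

\pf (i) It suffices to take $\ga=1-\alpha$. The functions
\[
Y_N=-\frac1N\sum_{N<i\le2N}\log(i^{1/\alpha}\rho_i)
\]
converge to $Y$ almost surely. Let $\psi$ be smooth with $\psi'$ supported in $[-r,r]$. Then $\psi(Y_N)$ is a smooth function of $(\rho_{N+1},\dots,\rho_{2N})\in[0,1]^N$, so it lies in the domain by Lemma \ref{Ldom}. Since $D_iY_N=\rho_i-N^{-1}1_{\{N<i\le2N\}}$,
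\[
\Gamma_{1-\alpha}(Y_N)\le2+2N^{-1}\rho_{2N}^{-\alpha}=2+2N^{-1}\rho_N^{-\alpha}\,\tau_{2N}/\tau_N .
\]
On $\{Y_N\le r\}$ we have $\rho_N^{-\alpha}\le2Ne^{\alpha r}$. By H\"older's inequality, $\E[\tau_{2N}/\tau_N]$ is bounded for large $N$. So the energies of $\psi(Y_N)$ are bounded for large $N$, and (C) gives $\psi(Y)\in D(\cA^\ga)$. By Lemma \ref{Lclose}, $\cA^\ga(\psi(Y))\le\frac12\|\psi'\|_\infty^2$. Letting $\psi$ tend to the identity and using (C) again proves (i).

(ii) We use the exponential test functions of \cite{AS}. Let $u_n$ be $\exp\{(\alpha+\theta)(Y\wedge n)/2\}$ divided by its norm. These norms tend to infinity, since $\E T^{\alpha+\theta}=c\,\E_\bP T^\alpha=\infty$. So $u_n\to0$ almost surely. Finally, $\Gamma_\ga(u_n)\le(\alpha+\theta)^2u_n^2/4$.\done

\subsection{Proof of Theorem \ref{T2}}

Proposition \ref{Ppoin} says that $\lambda(\cE^1)\ge\lambda_*$. Since $\cE^\ga\ge\cE^1$ for $\ga\le1$, part (i) follows. The functions in Proposition \ref{Pdiv}(ii) have means tending to $0$, so
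\begin{equation}\label{up1}
\lambda(\cA^\ga)\le(\alpha+\theta)^2/8\qquad(\ga\ge1-\alpha).
\end{equation}
This proves (ii) for $\theta\le0$.

Let $\ga\ge1$ and put
\[
g_n=\log(\rho_n/\rho_{n+1})=\alpha^{-1}\log(\tau_{n+1}/\tau_n).
\]
We have $\log\rho_n\in L^2$ and $\Gamma_\ga(\log\rho_n)\le4$. So truncation and (C) show that $g_n\in D(\cA^\ga)$. For non-zero $\chi\in C_c^\infty(0,\infty)$, let
\[
W_N=\sqrt N\sum_n\chi(n/N)\Big(g_n-\frac1{n\alpha}\Big).
\]
Then $D_iW_N=\sqrt N\{\chi(i/N)-\chi((i-1)/N)\}$. Since $\rho_i\le1/i$,
\begin{equation}\label{WN}
\cA^\ga(W_N)\le\frac12N^{1-\ga}\Big(\int_0^\infty t^{1-\ga}\chi'(t)^2dt+o(1)\Big).
\end{equation}

Under $\bP$ the $g_n$ are independent exponential variables with rates $n\alpha$. So $W_N$ converges in law to $N(0,\sigma^2)$, where $\sigma^2=\alpha^{-2}\int\chi^2t^{-2}dt$. The same holds under $\bQ$. Indeed, $d\bQ/d\bP$ is an $L^1$ limit of functions of finitely many $g_n$, and each such function is independent of $W_N$ for large $N$. In particular, $\liminf\Var(W_N)\ge\sigma^2$.

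For $\ga=1$ we get
\[
\lambda(\cA^1)\le\frac{\alpha^2}2\,\inf_\chi\frac{\int\chi'^2\,dt}{\int\chi^2t^{-2}dt}=\frac{\alpha^2}8,
\]
by the sharpness of the constant in Hardy's inequality. Together with (\ref{up1}), this completes (ii).

For $\ga>1$, put $u_N=\tanh W_N$. Then $\|P_tu_N-u_N\|_2^2\le t\cA^\ga(u_N)\to0$ by (\ref{WN}). The limit of $\Var(u_N)$ is as close to $1$ as we wish if $\chi$ is multiplied by a large constant. This proves (iii).\done

\section{The log-Sobolev inequality}

In this section, we locate the third threshold. A log-Sobolev inequality for $\cA^\ga$ means that $\Ent(u^2)\le C\cA^\ga(u)$ on $D(\cA^\ga)$, where $\Ent(h)=\E[h\log h]-\E h\log\E h$.

\begin{thm}\label{T3} For $\ga\ge0$, the following are equivalent:

{\rm(a)} $\ga<1-\alpha$;

{\rm(b)} $\cA^\ga$ satisfies a log-Sobolev inequality;

{\rm(c)} for each $t>0$, $P_t$ has a bounded density $p_t$ with respect to ${\rm PD}(\alpha,\theta)$;

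{\rm(d)} the generator of $\cA^\ga$ has compact resolvent;

{\rm(e)} $\log L\notin D(\cA^\ga)$.

\noindent When they hold, for every $k>1/(1-\ga)$ there is a constant $C$ such that
\begin{equation}\label{heat}
\|p_t\|_\infty\le\exp\{C(1+t^{-k})\}\quad(t>0),\qquad\|p_t-1\|_\infty\le Ce^{-\lambda_*t}\quad(t\ge1).
\end{equation}
The labelled form $\cE^\ga$ satisfies a log-Sobolev inequality for no $\ga\ge0$.
\end{thm}

\subsection{A family of entropy inequalities}

\begin{lem}\label{Lexp}
Let $g$ be exponential with rate $\kappa$, and let $f$ be a bounded $C^1$ function on $[0,\infty)$ with bounded derivative. For $0<\delta\le1$ and $r\ge0$,
\[
\Ent(f^2)\le\frac4\kappa E\big[(\delta g+(g-r)_+)f'^2\big]+E\big[(\log(1/\delta)+\kappa(g\wedge r))f^2\big].
\]
Here $E$ and $\Ent$ refer to the law of $g$.
\end{lem}

\pf Under the exponential law of rate $\kappa'$, the entropy of $\phi^2$ is at most $4/\kappa'$ times the mean of $g\phi'^2$. This is the Gaussian log-Sobolev inequality for radial functions on $\mathbb R^2$. Apply it with $\kappa'=\kappa/\delta$ and $\phi=\sqrt\delta\,e^{bg}f$, where $2b=\kappa'-\kappa$. We get
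\[
\Ent(f^2)+E[(\log\delta+2bg)f^2]\le\frac{4\delta}\kappa E[g(f'+bf)^2].
\]
Integration by parts gives $2E[gff']=E[(\kappa g-1)f^2]$. The last inequality thus becomes
\begin{equation}\label{e1}
\Ent(f^2)\le\frac{4\delta}\kappa E[gf'^2]+E\big[\{\log(1/\delta)+(1-\delta)(\kappa g-2)\}f^2\big].
\end{equation}
For $v=(g-r)_+$, another integration by parts gives
\[
\kappa E[vf^2]=E[v'f^2]+2E[vff']\le Ef^2+\frac\kappa2E[vf^2]+\frac2\kappa E[vf'^2].
\]
Hence $E[(\kappa v-2)f^2]\le(4/\kappa)E[vf'^2]$. Substitute $g=g\wedge r+v$ in the last term of (\ref{e1}).\done

\begin{pro}\label{Psuper}
Let $0\le\ga<1-\alpha$ and $k>1/(1-\ga)$. There is a constant $C$ such that, for all $\ep>0$ and $u\in D(\cA^\ga)$,
\begin{equation}\label{super}
\Ent(u^2)\le\ep\cA^\ga(u)+C(1+\ep^{-k})\|u\|_2^2 .
\end{equation}
\end{pro}

\pf Put $\beta=1-\ga\in(\alpha,1]$ and fix $b\in(1/k,\beta)$. It suffices to consider $u\in\cP$ with $\|u\|_2=1$, and small $\ep$. The constants below do not depend on $u$ or $\ep$.

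\medskip
\noindent{\it Step 1: a product measure.} Let $\tilde\bP$ be the probability measure with density proportional to $\tau_1^{\theta/\alpha}$ with respect to $\bP$, and denote its expectation and entropy by $\tilde\E$ and $\widetilde\Ent$. Since $T^{-\theta}=\rho_1^\theta\tau_1^{\theta/\alpha}$, we have $d\bQ=\tilde c\rho_1^\theta\,d\tilde\bP$ (cf.\ \cite{PY}). Under $\tilde\bP$, $\tau_n$ is Gamma$(n+\theta/\alpha)$, and the $g_n=\log(\rho_n/\rho_{n+1})$ are independent exponential variables with rates $\kappa_n=\theta+n\alpha$. These rates are comparable to $n$. For $n\ge0$ put
\[
s_n=g_1+\dots+g_n,\qquad K_n=\sum_{i>n}(\rho_i/\rho_{n+1})^\beta\ge1 .
\]
Then $K_n$ depends only on $g_{n+1},g_{n+2},\dots$, and $\rho_{n+1}\le\min\{1/(n+1),e^{-s_n}\}$.

Since $\beta>\alpha$, we can choose $a>0$ with $\int_1^\infty(\exp(av^{-\beta/\alpha})-1)\,dv\le\frac12$. Condition on $\tau_{n+1}$ and use the Laplace functional of the later arrivals. This gives
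\[
\tilde\E e^{aK_n}\le e^a\,\tilde\E e^{\tau_{n+1}/2}=e^a2^{n+1+\theta/\alpha}.
\]
Consequently
\begin{equation}\label{Z}
Z=\sup_{n\ge0}(K_n-n/a)\quad\text{satisfies}\quad\tilde\E e^{aZ}<\infty,\qquad Z\ge K_0\ge1/\rho_1 .
\end{equation}

Let $F=(\tilde c\rho_1^\theta)^{1/2}u$, so that $\tilde\E F^2=1$. Increasing $g_n$ amounts to multiplying the first $n$ masses by a common factor and renormalizing. Also $\sum_iD_iF=0$. Hence $\partial_{g_n}F=-\sum_{i>n}D_iF$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
(\partial_{g_n}F)^2\le K_n\rho_{n+1}^\beta\,\Gamma_\ga(F).
\end{equation}

\noindent{\it Step 2: tensorization.} Call $n\ge1$ {\it bad} if $K_n>\ep n^{1+b}$, and {\it good} otherwise. For good $n$, put $\delta_n=1$ and $r_n=0$. For bad $n$, put
\[
\delta_n=\ep/K_n,\qquad M_n=\frac2\beta\log(K_n/\ep),\qquad r_n=(M_n-s_{n-1})_+ .
\]
Neither $\delta_n$ nor $r_n$ depends on $g_n$. Under a product measure, the entropy is at most the sum of the mean entropies in the single coordinates. So Lemma \ref{Lexp}, applied in each $g_n$, and (\ref{CS}) give
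\begin{equation}\label{tens}
\widetilde\Ent(F^2)\le\tilde\E[\Lambda\,\Gamma_\ga(F)]+\tilde\E[\Delta F^2],
\end{equation}
where
\begin{align*}
\Lambda&=\sum_{n\ge1}\frac4{\kappa_n}\big(\delta_ng_n+(g_n-r_n)_+\big)K_n\rho_{n+1}^\beta,\\
\Delta&=\sum_{n\text{ bad}}\big\{\log(K_n/\ep)+\kappa_n(g_n\wedge r_n)\big\}.
\end{align*}

For good $n$, the term of $\Lambda$ is at most $C\ep g_nn^b\rho_{n+1}^\beta\le C\ep g_ne^{-(\beta-b)s_n}$. For bad $n$, we have $\delta_nK_n\rho_{n+1}^\beta\le\ep e^{-\beta s_n}$. Moreover, $g_n>r_n$ implies $s_n>M_n$, and then $K_n\rho_{n+1}^\beta\le\ep e^{-\beta s_n/2}$. For any $q>0$,
\[
\sum_ng_ne^{-qs_n}\le\int_0^\infty e^{-qs}ds=1/q .
\]
We conclude that $\Lambda\le C\ep$.

Next put $Z'=Z+\ep^{-1/b}$. A bad $n$ satisfies $\ep n^{1+b}<Z+n/a$. Hence
\[
n\le C(Z'/\ep)^{1/(1+b)}\le CZ',\qquad K_n\le CZ' .
\]
For bad $n$, $g_n\wedge r_n$ is the length of $[s_{n-1},s_n]\cap[0,M_n]$. These intervals do not overlap, so the sum of their lengths is at most $\frac2\beta\log(CZ'/\ep)$. Using $b>1/k$ and then Young's inequality, we obtain
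\[
\Delta\le C(Z'/\ep)^{1/(1+b)}\log(CZ'/\ep)\le C(Z'/\ep)^{k/(k+1)}\le\frac a4Z+C\ep^{-k}.
\]

\noindent{\it Step 3: absorbing $Z$.} We have $\Gamma_\ga(\log\rho_1)\le1+\rho_1^{-\beta}\le2Z$, and so
\[
\tilde\E\,\Gamma_\ga(F)\le4\cA^\ga(u)+\theta^2\tilde\E[ZF^2].
\]
For small $\ep$, (\ref{tens}) now gives
\[
\widetilde\Ent(F^2)\le C\ep\cA^\ga(u)+\frac a2\tilde\E[ZF^2]+C\ep^{-k}.
\]
The entropy on the left is finite by (\ref{Z}), and the variational formula for entropy gives
\[
a\tilde\E[ZF^2]\le\widetilde\Ent(F^2)+\log\tilde\E e^{aZ}.
\]
Thus both $\widetilde\Ent(F^2)$ and $\tilde\E[ZF^2]$ are at most $C\ep\cA^\ga(u)+C\ep^{-k}$. Finally,
\[
\Ent(u^2)=\widetilde\Ent(F^2)-\tilde\E[F^2\log(\tilde c\rho_1^\theta)]\le\widetilde\Ent(F^2)+C\tilde\E[ZF^2].
\]
Rescaling $\ep$ proves (\ref{super}).\done

\subsection{Proof of Theorem \ref{T3}}

Assume (a). By Rothaus' lemma \cite[Proposition 5.1.3]{BGL}, (\ref{super}) and the spectral gap imply (b). By the theorem of Davies and Simon \cite[Theorem 2.2.7 and Section 2.3]{D}, the family (\ref{super}) implies
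\[
\|P_t\|_{2\to\infty}\le\exp\{C(1+t^{-k})\}.
\]
(In that theorem, take $\ep(p)=t\log2/(\log p)^2$.) By symmetry and the semigroup property, we obtain (c) and the first bound in (\ref{heat}). For $t\ge1$, Theorem \ref{T2} gives
\[
\|p_t-1\|_\infty\le\|P_{1/2}\|_{2\to\infty}^2\,e^{-\lambda_*(t-1)},
\]
which is the second bound.

If (c) holds, then $P_t$ is Hilbert-Schmidt, so (d) holds. Under either (b) or (d), the squares of unit vectors of bounded energy are uniformly integrable. Such vectors cannot converge to zero in probability. By Proposition \ref{Pdiv}(ii), each of (b) and (d) therefore implies (e). By Proposition \ref{Pdiv}(i), (e) implies (a).

For the labelled form we follow Stannat \cite{St}. Choose Borel sets with $0<\nu_0(B_n)\to0$, and a smooth $\psi$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,1]$. Then $F_n=\psi(\mu(B_n))$ satisfies
\[
\E F_n^2\ge\nu_0(B_n)\,\bQ(\rho_1>\tfrac34),\qquad\cE^\ga(F_n)\le C\nu_0(B_n),\qquad\bQ(F_n\ne0)\le2\nu_0(B_n).
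\]
The unit vectors $F_n/\|F_n\|_2$ have bounded energy and converge to zero in probability. This rules out a log-Sobolev inequality.\done

\subsection{Further properties}

Below the threshold $1-\alpha$, the formula in Theorem \ref{T1}(iv) does not characterize the semigroup.

\begin{pro}\label{Pnon}
If $\alpha/2<\ga<1-\alpha$, there are at least two symmetric Markov semigroups on $L^2(\Pi)$ whose generators extend $(\mathcal L^\ga,\cF)$. This applies in particular to $\ga=\alpha<\frac12$.
\end{pro}

\pf Consider the functions $G=f(\langle\phi_1,\mu\rangle,\dots,\langle\phi_n,\mu\rangle,Y)$, where $f$ is smooth and bounded with bounded derivatives. Define $D_iG$ along lines. The proof of Lemma \ref{Lclose} shows that $\frac12\E\,\Gamma_\ga$ is closable on this class, and its closure $\cE^*$ is a Dirichlet form.

Adding a point $(\ep,s)$ to $\eta$ changes $G$ by at most $C\ep/T$. So the proof of (\ref{ibp}) gives $\cE^*(F,G)=-\E[G\,\mathcal L^\ga F]$ for $F\in\cF$ and all such $G$. Hence the generator of $\cE^*$ extends $(\mathcal L^\ga,\cF)$. By truncation and (C), $Y\in D(\cE^*)$. But $Y\notin D(\cE^\ga)$, by Theorems \ref{T3} and \ref{T1}(i). The two forms are therefore different.\done

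\end{document}
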